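# Square-Root Latency in the Gap to Capacity for Memoryless Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** This work asks how fast a code whose rate is within $\varepsilon$ of capacity can be decoded in parallel. The known latency bounds for polar codes are at least of order $1/\varepsilon$, and this order is conjectured to be necessary for message-passing decoding. It is shown that $1/\varepsilon$ is not a limit for decoding in general. For every memoryless channel with a finite input alphabet, there are codes with gap to capacity $\varepsilon$ and block length polynomial in $1/\varepsilon$ whose decoder is a Boolean circuit of polynomial size and depth $\varepsilon^{-1/2}\,\mathrm{polylog}(1/\varepsilon)$. The decoder replaces each stretch of about $\varepsilon^{-1/2}$ message-passing iterations by a linear recursion, which it evaluates in polylogarithmic depth.

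## I. Introduction

Polar codes achieve the capacity of binary memoryless symmetric (BMS) channels with quasi-linear complexity [1], but their successive cancellation (SC) decoder needs a number of time steps linear in the block length $N$. Mondelli, Hashemi, Cioffi and Goldsmith [2] proved that the simplified SC (SSC) decoder of [3] needs only $O(N^{1-1/\mu})$ steps, where $\mu$ is the scaling exponent. The case of limited parallelism is treated in [4]. The work [2] closes by asking whether other constructions can reduce the latency further.

This question is best posed in terms of the gap to capacity $\varepsilon$, because placing independent blocks side by side increases $N$ without changing the latency. Since $N$ scales as $\varepsilon^{-\mu}$, the bound of [2] reads $\varepsilon^{-(\mu-1)}$. For Arıkan's kernel, $3.579\le\mu\le4.714$ [5], [6], and large kernels bring $\mu$ arbitrarily close to $2$ [7]. No code has $\mu<2$ on a channel of positive dispersion [8], so a bound of this form cannot go below $1/\varepsilon$.

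The same order appears for codes on graphs. Khandekar and McEliece [9] conjectured that message passing needs a number of iterations of order $1/\varepsilon$. Sason and Wiechman [10] proved such a lower bound on the binary erasure channel (BEC), for low-density parity-check (LDPC) and related ensembles with a non-vanishing fraction of degree-two nodes. Erasures can be corrected much faster by parallel linear algebra. For the binary symmetric channel and other noisy channels, we know of no earlier decoder of size polynomial in $1/\varepsilon$ and depth $\varepsilon^{-1+\Omega(1)}$.

This paper gives such a decoder for every finite-input memoryless channel, with depth $\varepsilon^{-1/2}\,\mathrm{polylog}(1/\varepsilon)$. The intuition is as follows. Near capacity, one iteration of message passing makes progress of order $\varepsilon$, and the linearization of the iteration neither contracts nor expands much. The linearization can therefore be run for about $\varepsilon^{-1/2}$ steps before the neglected terms matter. This gives progress of order $\sqrt\varepsilon$, and a linear recursion can be evaluated by repeated squaring. The main difficulty is to keep errors from compounding over polynomially many steps at polynomial block length. For this reason, the state of our decoder is a pair of growing subspaces, from which all estimates are recomputed.

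Several ingredients come from earlier work. The code is a superposition code with unequal powers [11], [12], passed through a nonlinear map as in [13]. Its design follows the curve-matching principle of [14]. The nonlinear steps of the decoder are those of generalized approximate message passing (AMP) [15]. The analysis uses Gaussian conditioning [16], [17], whose non-asymptotic use for AMP is developed in [18]. Linearized message passing underlies the spectral methods of [19], [20], and linearization is used to parallelize recurrences in [21].

Section II defines the code and the decoder. Section III states the main result and derives it from four lemmas, which are proved in the Appendix. Section IV compares latency bounds, and Section V lists open problems.

## II. Preliminaries

### A. Latency and Notation

The *latency* of a decoder is its depth as a Boolean circuit with gates of fan-in two. Let $W$ be a memoryless channel with finite input alphabet $\mathcal X$, capacity $I(W)>0$ in nats, and capacity-achieving input law $Q$. If the output alphabet is infinite, the circuit reads the first $O(\log(1/\varepsilon))$ binary digits of the posterior probabilities of the input letters under $Q$.

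Throughout, $\varepsilon$ is small and $\ell=\ln(1/\varepsilon)$. The letters $c,C$ and the $O(\cdot)$ notation stand for positive constants that depend only on $W$. We write $\mathrm{poly}$ for $\varepsilon^{-O(1)}$. The dimension of the inner code is $n=\lceil\varepsilon^{-C_*}\rceil$, where $C_*$ is chosen last and does not affect the exponents in $\mathrm{poly}$.

A number or a vector is *negligible*, written $\mathrm{negl}$, if its size is at most $\mathrm{poly}\cdot n^{-1/8}$. The symbol $\approx$ denotes equality up to a negligible term. An event holds *with high probability* (w.h.p.) if its complement has negligible probability.

In both $\mathbb R^n$ and $\mathbb R^m$ we use the inner product $\langle u,u'\rangle=\frac1n\sum_i u_iu_i'$ and its norm $\|\cdot\|$. Products of vectors are entrywise. The projections onto a subspace $\mathcal U$ and onto its orthogonal complement are $P_{\mathcal U}$ and $P^\perp_{\mathcal U}$. A dot denotes a derivative.

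The receiver first rounds each posterior probability to precision $\varepsilon$. With probability $\varepsilon$, it then replaces the result by a uniformly random symbol. Each operation costs $O(\varepsilon\ell)$ in mutual information, the first by continuity of entropy and the second by conditioning on the replacement. From now on we use this processed channel. It has at most $\mathrm{poly}$ outputs, all its transition probabilities are at least $1/\mathrm{poly}$, and its mutual information under $Q$ is $I\ge I(W)-O(\varepsilon\ell)$.

### B. Two Scalar Channels

Let $G$ be standard normal. A uniform sign observed in Gaussian noise at signal-to-noise ratio $\Gamma$ has posterior variance distributed as $D=\operatorname{sech}^2(\Gamma+\sqrt\Gamma G)$. The function $\mathrm{mmse}(\Gamma)=\mathbb ED$ satisfies
$$\int_0^\infty \mathrm{mmse}(\Gamma)\,d\Gamma=2\ln2,\qquad \frac{d}{d\Gamma}\mathrm{mmse}(\Gamma)=-\mathbb ED^2,\qquad \mathrm{mmse}(\Gamma)\le e^{-\Gamma/2}.\tag{1}$$
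The identities are in [22]. The inequality follows from $\mathbb ED\le\mathbb E\sqrt D=e^{-\Gamma/2}$.

Next, let $q:\mathbb R/\mathbb Z\to\mathcal X$ take each value $x$ on an arc of length $Q(x)$. Let $\Theta$ be uniform on $\mathbb R/\mathbb Z$, and let $Y$ be the channel output for the input $q(\Theta+\sqrt\tau G)$. Put $\Pi_y(\theta,\tau)=\mathbb P(Y=y\mid\Theta=\theta)$. Gaussian integration by parts gives
$$G_1:=\mathbb E[G\mid\Theta,Y]=\sqrt\tau\,\partial_\theta\ln\Pi_Y,\qquad G_2:=\operatorname{Var}(G\mid\Theta,Y)-1=\tau\,\partial_\theta^2\ln\Pi_Y .$$
Let $\mathcal I(\tau)=I(\Theta;Y)$ and $J(\tau)=\mathbb EG_1^2/\tau$. The heat equation $\partial_\tau\Pi_y=\frac12\partial_\theta^2\Pi_y$ and integration by parts on the circle give
$$\dot{\mathcal I}=-J/2,\qquad \dot J=-\mathbb EG_2^2/\tau^2.\tag{2}$$

By Jensen's inequality, $\tau J\le1$ and $\mathbb EG_2^2\le4$. The posterior density of $G$ is at most $\mathrm{poly}$ times its prior density, so Jensen's inequality for $e^{G^2/4}$ gives $\mathbb E[G^2\mid\Theta,Y]=O(\ell)$. We may thus fix $\Lambda=\Theta(\ell)$ such that $|G_2|\le\Lambda$ always, and $\Gamma^2e^{-\Gamma/2}\le\varepsilon$ for all $\Gamma\ge\Lambda$.

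### C. Construction

The inner code has length $m$. It is specified by the laws of an *amplitude* $a>0$ and a *frequency* $\lambda>0$, which are chosen in Lemma 1. They satisfy $|\ln a^2|\le L$ and $|\ln\lambda^2|\le4L$, where $2\ell\le L=O(\ell)$. Set
$$T_0=\lceil\varepsilon^{-1/2}\rceil,\qquad T_1=\lceil\varepsilon^{-1/2}\ell^3\rceil,\qquad v_0=\varepsilon^2e^{-L}/4 .$$

**Definition 1 (Inner code):** Draw independently:

- an $m\times n$ matrix $A$ with i.i.d. $\mathcal N(0,1/n)$ entries;
- amplitudes $a_j$ and uniform signs $\chi_j$, for $j\le n$;
- frequencies $\lambda_i$ and uniform phases $\theta_i$, for $i\le m$;
- $2T_1$ *pilot batches*, each consisting of $\lceil\sqrt n\rceil$ i.i.d. uniform indices in $\{1,\dots,n\}$.

Write the data bits $c_j$ in the first $n-2T_1\lceil\sqrt n\rceil$ positions that belong to no batch, and set $c_j=0$ elsewhere. Let $X_j=a_j\chi_j(-1)^{c_j}$ and $Z=AX$. The $i$-th transmitted letter is $q(\theta_i+\lambda_iZ_i)$, and the corresponding output is $Y_i$.

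For any data word, $X$ is independent of the batches, and the decoder knows $X_j$ at the pilot positions. Let $u$ be computed before a given batch is used. The average of $X_ju_j$ over that batch has mean $\langle X,u\rangle$ and variance at most $e^L\|u\|^2/\sqrt n$. Hence one fresh batch estimates $\mathrm{poly}$ many such inner products with negligible error, w.h.p., provided that $\|u\|\le\mathrm{poly}$.

The code has two transfer curves. With $\Gamma=e^\alpha a^2$ and $\tau=e^{-\alpha'}\lambda^2$, they are
$$\varphi(\alpha)=\mathbb E[\Gamma\,\mathrm{mmse}(\Gamma)],\qquad \psi(\alpha')=\frac mn\,\mathbb E[\tau J(\tau)] .$$
By (1) and (2),
$$\varphi-\dot\varphi=\mathbb E(\Gamma D)^2,\qquad \psi+\dot\psi=\frac mn\,\mathbb EG_2^2.\tag{3}$$

### D. Decoding

The decoder keeps subspaces $\mathcal U\subset\mathbb R^n$ and $\mathcal V\subset\mathbb R^m$, both initially zero.

- A *column query* orthogonalizes a vector against $\mathcal U$, normalizes it to $u_k$, adds it to $\mathcal U$, and computes $Au_k$.
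- A *row query* does the same with $\mathcal V$, producing $w_k$ and $A^{\mathsf T}w_k$.

Here $k$ counts all queries. At any time, define
$$\hat X=P_{\mathcal U}X,\qquad E=X-\hat X,\qquad v=\|E\|^2,\qquad \zeta=P_{\mathcal V}^\perp AE .$$
A subscript $k$ on these objects refers to the time just before query $k$. For a row query, put $\gamma_k=\langle w_k,AE_k\rangle/v_k$. With sums over the row queries made so far, define
$$s=\sum\gamma_k^2,\qquad \hat w=\sum\gamma_kw_k,$$
$$r=\sum\gamma_k\big(P^\perp_{\mathcal U_k}A^{\mathsf T}w_k+\gamma_k\hat X_k\big),\qquad p=A\hat X+P_{\mathcal V}AE-v\hat w .\tag{4}$$
Note that $s$ never decreases and $v$ never increases. It will turn out that $r$ is a Gaussian observation of $X$ with signal-to-noise ratio $s$, and that $p$ predicts $Z$ with Gaussian error of variance $v$.

The quantities $\hat X,v,s,r,p$ involve $X$ only through the known number $\|X\|^2$ and through inner products of $X$ with the known vectors $u_k$, $P^\perp_{\mathcal U_k}A^{\mathsf T}w_k$ and $P^\perp_{\mathcal U}A^{\mathsf T}w_k$. The operator norm of $A$ is $O(1)$ w.h.p. A fresh batch therefore estimates $\hat X$ and $v$ with negligible error. If $v\ge v_0$, it does the same for $s,r,p$.

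**Definition 2 (Decoder):** Draw a threshold uniformly from $[2v_0,3v_0]$. To *test* means to estimate $v$ with a fresh batch and, if the estimate is below the threshold, to stop and read the data bits from the signs of the estimate of $\hat X$. The decoder runs at most $T_1$ *epochs*. Each has three steps, in which $s,r,p,v$ are replaced by their estimates.

1. Test. Compute
$$f_j=a_j\tanh(a_jr_j),\qquad d_j=\min\{\Lambda,\ sa_j^2\operatorname{sech}^2(a_jr_j)\},$$
and query $f$.

2. Test. Let $\sigma_i$ and $d_i'$ be the values of $G_1$ and $G_2$ at $\Theta=\theta_i+\lambda_ip_i$, $Y=Y_i$ and $\tau=\lambda_i^2v$.

3. Fix $P=P^\perp_{\mathcal U}$, $P'=P^\perp_{\mathcal V}$, $b=\frac1n\sum_jd_j$ and $b'=\frac1n\sum_id_i'$. Starting from $x^{-1}=0$ and $y^0=P'\sigma$, compute
$$x^t=P\big[d\,(PA^{\mathsf T}y^t-b'x^{t-1})\big],\qquad y^{t+1}=P'\big[d'\,(P'Ax^t-b\,y^t)\big].\tag{5}$$
Query $y^0,x^0,\dots,y^{T_0},x^{T_0}$, in this order.

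When each of $f$, $x^t$ and $y^t$ is formed, $2^{-n}$ times a fresh standard Gaussian vector is added to it, before the outer projection. This only serves to keep the queried vectors linearly independent.

There are at most $T=T_1(2T_0+3)$ queries, a number that does not depend on $n$. Describing the decoder by sequential queries is convenient for the analysis. The circuit computes all the vectors of Step 3 at once.

## III. Upper Bound on the Latency

**Theorem 1 (Square-root latency):** Let $W$ be a memoryless channel with a finite input alphabet and $I(W)>0$. There is a constant $C$ such that, for all sufficiently small $\varepsilon$, there is a code with the following properties.

1. Its rate is at least $I(W)-\varepsilon$, and its block length is at most $\varepsilon^{-C}$.
2. Its average block error probability is at most $e^{-1/\varepsilon}$.
3. Its encoder and decoder are Boolean circuits of size at most $\varepsilon^{-C}$.
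4. The encoder has depth at most $\ln^C(1/\varepsilon)$, and the decoder has depth at most $\varepsilon^{-1/2}\ln^C(1/\varepsilon)$.

**Remark 1 (Scope):** The theorem covers all BMS channels and all discrete memoryless channels of positive capacity. The code is obtained by fixing the random choices of an ensemble, so it is not explicit.

The proof uses four intermediate results. The first matches the two transfer curves, leaving an opening of width $\varepsilon$ between them.

**Lemma 1 (Matched curves):** One can choose $L$, the laws of $a$ and $\lambda$, and $m=n\frac{\ln2}{I}(1+O(\varepsilon\ell))$ so that the following holds. There are smooth functions $F_1,F_2:\mathbb R\to(0,1]$ with
$$|\dot F_1|\le F_1/4,\qquad|\ddot F_1|\le F_1,\qquad F_2\big(\alpha-\ln F_1(\alpha)\big)=F_1(\alpha),\tag{6}$$
such that, on all of $\mathbb R$,
$$|\varphi-F_1|+|\dot\varphi-\dot F_1|\le\varepsilon^2,\qquad |\psi-F_2|+|\dot\psi-\dot F_2|\le C\varepsilon\ell .$$
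Moreover, $\psi\ge F_2+\varepsilon$ on $[-3L,3L]$.

The next two results concern the state at the beginning of Step 3. There, define
$$\Phi=sv,\qquad\xi=\sqrt s\,E,\qquad\xi'=\zeta/\sqrt v,\qquad\rho=\langle y^0,\xi'\rangle,$$
$$\beta=\langle\xi,d\,\xi\rangle,\qquad\beta'=\langle\xi',d'\xi'\rangle-b'.$$
The number $\rho$ measures the new information in the starting vector $y^0$. The second result shows that $\rho$ is never too small, and that the recursion (5) is nearly critical when $\rho$ is small.

**Lemma 2 (Starting vector and criticality):** W.h.p., every time Step 3 is reached,
$$\Phi\le2,\qquad\|\xi'\|\le C,\qquad\rho\ge\varepsilon/5,\qquad\|y^0\|^2\le2\rho .$$
If in addition $\Phi\ge\Lambda\sqrt\rho$, then there is $\nu\in[-1/4,1/4]$ such that
$$\|d\|^2,\ \beta=(1-\nu)\Phi+O(\Lambda\sqrt\rho),\qquad \|d'\|^2,\ \beta'=\frac{\Phi}{1-\nu}+O(\Lambda\sqrt\rho).\tag{7}$$

The third result is the source of the square root.

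**Lemma 3 (Linear amplification):** There are constants $C_1\ge1$ and $c>0$ such that, w.h.p., every execution of Step 3 that starts with $\Phi\ge C_1\Lambda\sqrt\rho$ multiplies $v$ by at most $1-c\sqrt\rho/\Lambda$.

The last result bounds the depth of an epoch.

**Lemma 4 (Parallel implementation):** The inner encoder and each epoch can be implemented by Boolean circuits of size $n^{O(1)}$ and depth $(\log n)^{O(1)}$. W.h.p., these circuits transmit the same letters and stop at the same time as the exact algorithms, and their final estimate of $\hat X$ differs negligibly from that of the exact decoder.

*Proof of Theorem 1:* We first count the epochs. In Step 3, the first query is $w_k=y^0/\|y^0\|$. By Lemma 2, it increases $s$ by
$$\gamma_k^2=\frac{\rho^2}{v\|y^0\|^2}\ge\frac{\rho}{2v}.$$
Since $v\le e^L$, we have $s\ge\varepsilon e^{-L}/10$ after the first epoch.

Consider a later epoch that reaches Step 3. If $\Phi<C_1\Lambda\sqrt\rho$, then $s$ is multiplied by at least
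$$1+\frac{\rho}{2\Phi}\ge1+\frac{\sqrt\rho}{2C_1\Lambda}.$$
Otherwise Lemma 3 applies. In both cases, $s/v$ grows by a factor of at least $1+c\sqrt\varepsilon/\Lambda$.

After the first epoch, $s/v\ge\varepsilon e^{-2L}/10$. Whenever Step 3 is reached, $v\ge v_0$, and so $s/v=\Phi/v^2\le2/v_0^2$. The logarithm of the ratio of these bounds is $O(\ell)$. Thus, w.h.p., the decoder stops within $O(\varepsilon^{-1/2}\ell^2)<T_1$ epochs.

At that time, the estimate of $\hat X$ is within squared distance $4v_0$ of $X$. Each wrong sign contributes at least $e^{-L}/n$ to this squared distance, so at most $\varepsilon^2n$ bits are wrong. For large $C_*$, this conclusion fails with probability at most $\varepsilon^2$, for every data word. By Lemma 4, the inner decoder has polynomial size and depth $\varepsilon^{-1/2}\ell^{O(1)}$.

Now use $M=\lceil\varepsilon^{-4}\rceil$ inner blocks with independent randomness, and decode them in parallel. By the Chernoff bound, at most $2\varepsilon^2M$ blocks fail, except with probability $e^{-\varepsilon^2M/3}\le e^{-1/\varepsilon}$. The fraction of wrong data bits is then $O(\varepsilon^2)$.

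Protect all the data by one Reed–Solomon code with symbols of $\lceil\log_2(Mn)\rceil=O(\ell)$ bits. A relative redundancy of $O(\varepsilon^2\ell)$ corrects these errors. Berlekamp–Welch decoding consists of solving a linear system over a finite field and dividing two polynomials. Both tasks have circuits of polynomial size and polylogarithmic depth [23], [24], and so does the encoding.

The pilots occupy a negligible fraction of the positions. By Lemma 1, the overall rate is $I-O(\varepsilon\ell)\ge I(W)-O(\varepsilon\ell)$. Fix all the random choices of the encoder and the receiver so that the average error probability is at most its mean. Replacing $\varepsilon$ by $\varepsilon/(C\ell)$ completes the proof. ∎

## IV. Comparison of Latency Bounds

The table expresses the bounds discussed in Section I in terms of the gap to capacity, ignoring logarithmic factors. The entries for polar codes use $\mu=4.714$.

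| Decoder | Channels | Latency |
|---|---|---|
| SC [1], [6] | BMS | $\varepsilon^{-4.714}$ |
| SSC [2] | BMS | $\varepsilon^{-3.714}$ |
| Best possible bound of the form $N^{1-1/\mu}$ | positive dispersion | $\varepsilon^{-1}$ |
| Message passing, ensembles of [10] | BEC | at least $\varepsilon^{-1}$ |
| Theorem 1 | all finite-input memoryless | $\varepsilon^{-1/2}$ |

Theorem 1 does not contradict the conjecture of [9], since the matrix powers used in Step 3 are not local operations. The gain in latency has a price. The block length and the circuit size are polynomials of large degree in $1/\varepsilon$, whereas polar decoders have quasi-linear size. The result is therefore asymptotic, and no simulations are reported.

## V. Conclusions

Every finite-input memoryless channel can be used at gap $\varepsilon$ to capacity with decoders of polynomial size and latency $\varepsilon^{-1/2}\,\mathrm{polylog}(1/\varepsilon)$. No matching lower bound is proved here. The main open problem is whether polylogarithmic latency, which is available for erasures, can be attained on the binary symmetric channel. It would also be interesting to obtain latency below $1/\varepsilon$ with quasi-linear work, or with explicit codes.

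## Appendix: Proofs of the Intermediate Lemmas

### A. Proof of Lemma 1

*Kernels.* Define
$$\mathsf k_1(\alpha)=\frac{e^\alpha\,\mathrm{mmse}(e^\alpha)}{2\ln2},\qquad \mathsf k_2(\alpha)=\frac{e^{-\alpha}J(e^{-\alpha})}{2I}.$$
By Section II-B, both functions and their first derivatives are bounded by a constant. By (1), $\mathsf k_1$ is a probability density with exponential tails.

The same holds for $\mathsf k_2$. Indeed, the channel input differs from $q(\Theta)$ with probability at most $|\mathcal X|\sqrt\tau$. The chain rule and Fano's inequality then give $0\le I-\mathcal I(\tau)\le C\tau^{1/4}$. Also, $\mathcal I(\tau)$ is at most the logarithm of the maximum of the wrapped Gaussian density, so $\mathcal I(\tau)\le C/\tau$ for $\tau\ge1$. The claim follows from $\dot{\mathcal I}=-J/2$.

Hence there is $C_0\ge1$ such that both kernels satisfy
$$\int|\alpha|^j\,\mathsf k(\alpha)\,d\alpha\le j!\,C_0^j\qquad(j\ge1).$$

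*Targets.* Let $K=\lceil4\ell\rceil$ and $\kappa=1/(48C_0)$. Let $F_1(\alpha)$ be the multiple of $\operatorname{sech}^K(\kappa\alpha/K)$ with integral $2\ln2$. Its maximum is of order $K^{-1/2}$, so $F_1\le1$.

The derivative of $\ln F_1$ is $\nu(\alpha)=-\kappa\tanh(\kappa\alpha/K)$. It is analytic, with $|\nu|\le\kappa$, on the strip $|\operatorname{Im}\alpha|\le\pi K/(4\kappa)$. The map $\alpha'=\alpha-\ln F_1(\alpha)$ is an increasing bijection of $\mathbb R$, and we define $F_2$ by (6). Then
$$\int F_2=\int(F_1-\dot F_1)=2\ln2,\qquad \frac{\dot F_2(\alpha')}{F_2(\alpha')}=\frac{\nu(\alpha)}{1-\nu(\alpha)} .\tag{8}$$

Let $\alpha_0,\alpha_0'$ be corresponding real points, and let $\alpha'$ be complex with $|\alpha'-\alpha_0'|\le K/(2\kappa)$. The map $\alpha\mapsto\alpha'+\ln F_1(\alpha)$ is a contraction of the disc of radius $2K/(3\kappa)$ about $\alpha_0$. Its fixed point extends $F_2$ analytically.

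Consequently, for $F\in\{F_1,F_2\}$, the function $\ln F$ is analytic on the disc of radius $K/(2\kappa)$ about each real point, with derivative at most $2\kappa$ in modulus. Cauchy's estimate on circles of radius $j/(2\kappa)$ gives
$$|F^{(j)}|\le(6\kappa)^jF\quad\text{on }\mathbb R,\qquad 0\le j\le K.\tag{9}$$
In particular, the inequalities in (6) hold.

*Deconvolution.* Fix a pair $(F,\mathsf k)=(F_i,\mathsf k_i)$. Let $\sum_jc_jz^j$ be the formal reciprocal of the series
$$\sum_j\frac{(-z)^j}{j!}\int\alpha^j\,\mathsf k(\alpha)\,d\alpha .$$
By induction, $c_0=1$ and $|c_j|\le(2C_0)^j$. Put $\omega_i=\sum_{j=0}^{K-2}c_jF^{(j)}$. By (9), $|\omega_i-F|\le F/2$, so $\omega_i$ is positive. Also, $\int\omega_i=2\ln2$.

In the convolution $\omega_i*\mathsf k$, expand $F^{(j)}$ by Taylor's formula through order $K-2-j$. The main terms sum to $F$, by the choice of the $c_j$. The remainders sum to at most
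$$\sum_{j=0}^{K-2}(2C_0)^j(6\kappa)^{K-1}C_0^{K-1-j}\le K4^{1-K}\le\varepsilon^3 .$$
The same argument applied to $\dot F$ gives $|\dot\omega_i*\mathsf k-\dot F|\le\varepsilon^3$.

*The two laws.* We have $F_1(\alpha)\le2^Ke^{-\kappa|\alpha|}$. Thus, for $L$ a large enough multiple of $K$, both $\omega_1$ and $\omega_2$ have mass at most $\varepsilon^3$ outside $[-L,L]$.

Let $-\ln a^2$ have density proportional to $\omega_1\mathbf 1_{[-L,L]}$. Then $\varphi$ is $2\ln2$ times the convolution of this density with $\mathsf k_1$. Since $\mathsf k_1$ and $\dot{\mathsf k}_1$ are bounded, $\varphi$ and $\dot\varphi$ are within $O(\varepsilon^3)$ of $F_1$ and $\dot F_1$.

Let $\ln\lambda^2$ have density proportional to
$$\omega=\omega_2\mathbf 1_{[-L,L]}+4\varepsilon\mathbf 1_{[-4L,4L]},$$
and let $m=\lceil n\int\omega/(2I)\rceil$. Then $\psi=(1+O(1/n))\,\omega*\mathsf k_2$. The second term of $\omega$ changes $\psi$ and $\dot\psi$ by $O(\varepsilon\ell)$, and it adds at least $2\varepsilon$ to $\psi$ on $[-3L,3L]$. Finally, $\int\omega=2\ln2+O(\varepsilon\ell)$, which gives the stated value of $m$. ∎

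### B. Proof of Lemma 2

*Gaussian innovations.* We use the following conditioning fact [16], [17]. Suppose that a matrix with i.i.d. centered Gaussian entries is multiplied on either side by adaptively chosen vectors. Given the results, its compression to the orthogonal complements of those vectors has its original law.

Regard $Z=AX$ as the answer to an initial query, and put $u_0'=X/\|X\|$ and $g_0=Au_0'$. Write $\mathcal U_k'=\mathcal U_k+\operatorname{span}(X)$. For a column query, let $u_k'$ be the unit vector along $P^\perp_{\mathcal U_k'}u_k$. It exists almost surely, because of the added perturbations. If the decoder stops early, append dummy queries.

Each query is determined by the earlier answers and by the randomness other than $A$. After enlarging the probability space, there are therefore standard Gaussian vectors $g_k\in\mathbb R^m$ and $h_k\in\mathbb R^n$, each independent of the past and of that other randomness, such that
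$$P^\perp_{\mathcal V_k}Au_k'=P^\perp_{\mathcal V_k}g_k\approx g_k,\qquad P^\perp_{\mathcal U_k'}A^{\mathsf T}w_k=P^\perp_{\mathcal U_k'}h_k\approx h_k .\tag{10}$$
The approximations hold w.h.p., because the removed subspaces have dimension at most $T+1$.

Let $g(u)=\sum_k\langle u,u_k'\rangle g_k$, where the sum includes $k=0$. Then $g(X)=Z$. We claim that, as long as $v\ge v_0$,
$$r\approx sX+\sum_k\gamma_kh_k,\qquad \zeta\approx g(E)-v\hat w,\qquad p\approx g(\hat X).\tag{11}$$

By (10), $P^\perp_{\mathcal U_k}A^{\mathsf T}w_k\approx\gamma_kE_k+h_k$. Also, $|\gamma_k|\le C/\sqrt{v_0}$. Substitution in (4) gives the first relation.

For the second, let $\mathcal E=\zeta-g(E)+v\hat w$, which is initially zero. A row query subtracts $v\gamma_kw_k$ from $\zeta$ and adds $\gamma_kw_k$ to $\hat w$, so it leaves $\mathcal E$ unchanged.

For a column query, put $\varrho=\langle u_k,E\rangle$. The vector $u_k-(\varrho/v)E$ is a multiple of $u_k'$ and has norm at most one. Hence (10) gives
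$$P^\perp_{\mathcal V}Au_k\approx g(u_k)-\varrho\hat w+(\varrho/v)\mathcal E .$$
The query subtracts $\varrho u_k$ from $E$, $\varrho^2$ from $v$, and $\varrho P^\perp_{\mathcal V}Au_k$ from $\zeta$. It thus replaces $\mathcal E$ by $(1-\varrho^2/v)\mathcal E+\mathrm{negl}$. Since $\varrho^2\le v$, the errors only add up, and $\mathcal E$ stays negligible.

The third relation in (11) follows from the identity $p=Z-\zeta-v\hat w$.

*Empirical averages.* Consider the beginning of Step 3, and put $\alpha=\ln s$ and $\alpha'=-\ln v$. Statements involving $\alpha$ are made only when $s>0$. Define
$$\xi_\circ=\sqrt s\,(X-f),\qquad G'=g(E)/\sqrt v,\qquad \xi'_\circ=G'-\sigma .$$
The functions defining $f,d,\sigma,d'$ are $\mathrm{poly}$-Lipschitz, by the lower bound on the transition probabilities. We may therefore replace the decoder's estimates by the true values, and then by the right-hand sides of (11), at negligible cost.

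Suppose first that the vector $(\gamma_k)$ is fixed. The input coordinates are then i.i.d. copies of the first scalar channel with $\Gamma=sa^2$. In particular, $(\xi_\circ)_j^2$ has posterior mean $\Gamma D$.

Similarly, condition on $X$ and fix the coefficients of $\hat X$ in the basis $(u_k')$, subject to $\hat X\perp X-\hat X$ and $v\ge v_0$. Then $g(\hat X)$ and $G'$ are independent, and $Z=g(\hat X)+\sqrt v\,G'$. The output coordinates are thus i.i.d. copies of the second scalar channel with $\tau=\lambda^2v$. In particular, $(\xi'_\circ)_i^2$ has posterior mean $1+d_i'$.

The actual coefficients are random, so we need a uniform law of large numbers. The coefficient vectors have dimension at most $T+1$ and norm at most $\mathrm{poly}$, so they admit a $1/n$-net of size $e^{O(T\log n)}$. The summands in (12) below are sub-exponential with parameter $\mathrm{poly}$. They are Lipschitz in the coefficients, with constants whose average over the coordinates is at most $\mathrm{poly}$ w.h.p. The outputs $Y_i$ do not depend on the coefficients. By Bernstein's inequality, a deviation of $n^{-1/4}$ has probability at most $2e^{-\sqrt n/\mathrm{poly}}$ at each point of the net.

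A union bound, together with (3), shows that w.h.p.
$$\begin{aligned}
&\|\xi_\circ\|^2\approx\varphi(\alpha),&&\|d\|^2,\ \langle\xi_\circ,d\,\xi_\circ\rangle=(\varphi-\dot\varphi)(\alpha)+O(\varepsilon),\\
&\|\sigma\|^2\approx\langle G',\sigma\rangle\approx\psi(\alpha'),\quad&&\|d'\|^2\approx\langle\xi'_\circ,d'\xi'_\circ\rangle-b'\approx(\psi+\dot\psi)(\alpha').
\end{aligned}\tag{12}$$
The term $O(\varepsilon)$ accounts for the truncation of $d$ at $\Lambda$. The truncation is active only if $\Gamma>\Lambda$, and then $\mathbb E(\Gamma D)^2\le\Gamma^2e^{-\Gamma/2}\le\varepsilon$.

*The starting vector.* Since $f$ was queried in Step 1, we have $\xi\approx P\xi_\circ$. As $\|\xi\|^2=\Phi$,
$$\|\xi-\xi_\circ\|^2\approx\varphi(\alpha)-\Phi .\tag{13}$$
In particular, $\Phi\le F_1(\alpha)+2\varepsilon^2$.

Put $\Delta=\sigma-\sqrt v\,\hat w$. By (11), $\xi'\approx\xi'_\circ+\Delta$. Also, $y^0\approx P'\Delta$ and $v\|\hat w\|^2=\Phi$. Using (12),
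$$\rho\approx\langle\sigma,\ G'-\sqrt v\,\hat w\rangle\approx\tfrac12\big(\psi(\alpha')-\Phi+\|\Delta\|^2\big).\tag{14}$$

Let $\alpha_*$ solve $\alpha_*-\ln F_1(\alpha_*)=\alpha'$, and put $\Phi_*=F_1(\alpha_*)=F_2(\alpha')$. When $s>0$, we have $\alpha-\alpha_*=\ln(\Phi/\Phi_*)$. If $\Phi>\Phi_*$, then (6) gives
$$\Phi-2\varepsilon^2\le F_1(\alpha)\le\Phi_*(\Phi/\Phi_*)^{1/4}\le\Phi_*+(\Phi-\Phi_*)/4 .$$
Thus $\Phi\le\Phi_*+3\varepsilon^2\le2$ in all cases.

Since $\alpha'\in[-3L,3L]$, Lemma 1 gives $\psi(\alpha')\ge\Phi_*+\varepsilon$. Inserting this in (14) yields
$$2\rho\ge\varepsilon/2+|\Phi-\Phi_*|+\|\Delta\|^2.\tag{15}$$
This proves that $\rho\ge\varepsilon/5$ and $\|y^0\|^2\le2\rho$. The bound $\|\xi'\|\le C$ follows from the bound on the operator norm of $A$.

*Criticality.* Suppose that $\Phi\ge\Lambda\sqrt\rho$, so that $\rho\le2\Phi/\Lambda^2$. By (15), $|\Phi-\Phi_*|\le2\rho$, and hence $|\alpha-\alpha_*|=O(\rho/\Phi)$. With $\nu=\nu(\alpha_*)$, relations (6) and (8) give
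$$F_1(\alpha)=\Phi+O(\rho),\qquad (F_1-\dot F_1)(\alpha)=(1-\nu)\Phi+O(\rho),$$
$$(F_2+\dot F_2)(\alpha')=\frac{\Phi}{1-\nu}+O(\rho).$$
Now (13) and (15) show that $\|\xi-\xi_\circ\|$ and $\|\xi'-\xi'_\circ\|$ are $O(\sqrt\rho)$. The entries of $d$ and $d'$ are bounded by $\Lambda$, and $\xi,\xi'$ have bounded norm. Replacing $\xi_\circ,\xi'_\circ$ by $\xi,\xi'$ in (12) therefore changes the quadratic forms by $O(\Lambda\sqrt\rho)$. Together with Lemma 1, this proves (7). ∎

### C. Proof of Lemma 3

Condition on the past at the beginning of Step 3. In this proof, $\mathcal U,\mathcal V,E,\zeta,v,s$ keep their values at that time.

*Decomposition of the matrix.* Define
$$g(u)=\sum\langle u,u_k'\rangle g_k,\qquad h(w)=\sum\langle w,w_k\rangle h_k,$$
where the sums now run only over the queries of this step. Let $g^*,h^*$ be the adjoints. Let $\mathcal U^+$ and $\mathcal V^+$ be the spans of the $u_k'$ and the $w_k$ of this step.

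The vectors $g_k,h_k$ of this step are independent standard Gaussian vectors given the past. Chebyshev's inequality, applied to polynomially many inner products, shows that the following hold w.h.p. for vectors of norm at most $\mathrm{poly}$.

1. The map $h^*$ is negligible on $\mathcal U$ and on $\xi,d\xi,d^2\xi$. The map $g^*$ is negligible on $\mathcal V$ and on $y^0,d'y^0,d'\xi',d'^2\xi'$.
2. For $w\in\mathcal V^+$, we have $h^*(d\,h(w))\approx bw$ and $\|d\,h(w)\|^2\approx\|d\|^2\|w\|^2$. For $u\in\mathcal U^+$, we have $g^*(d'g(u))\approx b'u$ and $\|d'g(u)\|^2\approx\|d'\|^2\|u\|^2$.
3. Taking adjoints in item 2, for all vectors $\eta,\eta'$,
$$\|h^*(d\,\eta)\|\le\|d\|\,\|\eta\|+\mathrm{negl},\qquad \|g^*(d'\eta')\|\le\|d'\|\,\|\eta'\|+\mathrm{negl}.$$

For queries $l<k$ of this step, (10) gives $\langle w_l,Au_k'\rangle=\langle h_l,u_k'\rangle$. For $l>k$, the number $\langle h_l,u_k'\rangle$ is negligible, since $h_l$ is drawn later. Hence $P'Au_k'\approx g_k+h^*(u_k')$. In the same way,
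$$PA^{\mathsf T}w_k\approx\langle w_k,\zeta\rangle E/v+h_k+g^*(w_k).$$

If $u$ is in the span of the $x^t$, then $u-\langle u,\xi\rangle\xi/\Phi\in\mathcal U^+$. Moreover, $P'AE=\zeta$ and $g(\xi)=0$. Thus, for such $u$ and for $w\in\mathcal V^+$, both of norm at most $\mathrm{poly}$,
$$P'Au\approx\frac{\langle u,\xi\rangle}{\sqrt\Phi}\xi'+g(u)+h^*(u),\qquad PA^{\mathsf T}w\approx\frac{\langle w,\xi'\rangle}{\sqrt\Phi}\xi+h(w)+g^*(w).\tag{16}$$

*Damping.* Put
$$\delta=\frac{C_1\Lambda\sqrt\rho}{2\Phi}\le\frac12,\qquad z^2=\frac{(1-\delta)\Phi}{\beta\beta'}.$$
For large $C_1$, relation (7) shows that $\|d\|^2,\|d'\|^2,\beta,\beta'$ all lie in $[\Phi/2,2\Phi]$, and that
$$\frac{\Phi^2\|d\|^2\|d'\|^2}{(\beta\beta')^2}\le1+\delta .$$
It follows that $z^2=\Theta(1/\Phi)$ and
$$z^4\|d\|^2\|d'\|^2\le(1-\delta)^2(1+\delta)\le1-\delta.\tag{17}$$

Define, for the analysis only,
$$u^t=\sum_{l=0}^tz^{2l+1}x^l,\qquad w^t=\sum_{l=0}^tz^{2l}y^l .$$
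The perturbations of size $2^{-n}$ remain negligible after this weighting. Summing (5) gives
$$u^t\approx zP\big[d\,(PA^{\mathsf T}w^t-zb'u^{t-1})\big],\qquad w^{t+1}\approx y^0+zP'\big[d'\,(P'Au^t-zb\,w^t)\big].$$

We argue by induction on $t$, assuming that the earlier vectors $u^l,w^l$ have norm at most $1/\varepsilon$. The next vectors then have norm at most $\mathrm{poly}$, so all the approximations apply to them. The bound (20) below closes the induction.

Introduce the signal coefficients
$$\pi_t=\langle u^t,\xi\rangle,\qquad \pi_t'=\frac{\langle w^t,\xi'\rangle}{\sqrt\Phi}-\frac{zb'\pi_{t-1}}{\Phi},$$
and the error vectors
$$\eta_t=g^*(w^t)-zb'\Big(u^{t-1}-\frac{\pi_{t-1}}{\Phi}\xi\Big),\qquad \eta_t'=h^*(u^t)-zb\,w^t .$$
Here $u^{-1}=0$ and $\pi_{-1}=0$. By (16),
$$\begin{aligned}u^t&\approx zP\big[d\,(\pi_t'\xi+h(w^t)+\eta_t)\big],\\ w^{t+1}&\approx y^0+zP'\big[d'\,(\pi_t\xi'/\sqrt\Phi+g(u^t)+\eta_t')\big].\end{aligned}\tag{18}$$

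*The errors do not compound.* Apply $h^*$ to the first relation in (18) and $g^*$ to the second. Items 1 and 2 give
$$\eta_t'\approx z\,h^*(d\,\eta_t),\qquad \eta_{t+1}\approx z\,g^*(d'\eta_t').$$
By item 3 and (17), $\|\eta_{t+1}\|\le\|\eta_t\|+\mathrm{negl}$. Since $\eta_0=g^*(y^0)$ is negligible, all the $\eta_t$ and $\eta_t'$ are negligible.

*The signal.* Take the inner products of (18) with $\xi$ and $\xi'$. Since $P\xi=\xi$ and $P'\xi'=\xi'$,
$$\pi_t\approx z\beta\,\pi_t',\qquad \pi_{t+1}'\approx\frac{\rho}{\sqrt\Phi}+\frac{z\beta'}{\Phi}\pi_t\approx\frac{\rho}{\sqrt\Phi}+(1-\delta)\pi_t' .$$
We have $\pi_0'=\rho/\sqrt\Phi$ and $z\beta=\Theta(\sqrt\Phi)$. Also $\delta T_0\ge1$, because $\rho\ge\varepsilon/5$ and $\Phi\le2$. Summing the geometric series gives
$$|\pi_t'|\le\frac{C\rho}{\delta\sqrt\Phi},\qquad|\pi_t|\le\frac{C\rho}{\delta},\qquad\pi_{T_0}\ge\frac{c\rho}{\delta}.\tag{19}$$

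*The noise.* Take norms in (18). Projections do not increase norms, and the cross terms involving $h(w^t)$ and $g(u^t)$ are negligible by item 1. Therefore
$$\|u^t\|^2\le z^2\|d\|^2\|w^t\|^2+z^2\pi_t'^2\|d\,\xi\|^2+\mathrm{negl},$$
$$\|w^{t+1}\|^2\le z^2\|d'\|^2\|u^t\|^2+2\|y^0\|^2+\frac{2z^2\pi_t^2}{\Phi}\|d'\xi'\|^2+\mathrm{negl}.$$

We have $\|d\xi\|^2\le\Lambda^2\Phi$ and $\|d'\xi'\|^2\le C\Lambda^2$. By (19) and the choice of $\delta$, the two terms containing $\pi_t'$ and $\pi_t$ are
$$O\Big(\frac{\Lambda^2\rho^2}{\delta^2\Phi^2}\Big)=O(\rho).$$
Both $z^2\|d\|^2$ and $z^2\|d'\|^2$ are $O(1)$, so (17) gives $\|w^{t+1}\|^2\le(1-\delta)\|w^t\|^2+C\rho$. Hence
$$\|w^t\|^2,\ \|u^t\|^2\le C\rho/\delta=O(1).\tag{20}$$

*Conclusion.* The vector $u^{T_0}$ is orthogonal to $\mathcal U$, and it lies in the column subspace at the end of the step. The relative decrease of $v$ is therefore at least
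$$\frac{\langle u^{T_0},E\rangle^2}{v\|u^{T_0}\|^2}=\frac{\pi_{T_0}^2}{\Phi\|u^{T_0}\|^2}\ge\frac{c\rho}{\delta\Phi}=\frac{2c}{C_1}\cdot\frac{\sqrt\rho}{\Lambda}.$$
A union bound over the epochs completes the proof. ∎

### D. Proof of Lemma 4

We use two standard facts. Iterated sums, iterated products and quotients of integers have circuits of polynomial size and polylogarithmic depth [25]. The same holds for determinants and inverses of integer matrices [26].

*Depth.* With the perturbations included, (5) is an affine recursion in $(x^{t-1},y^t)$ whose coefficients are known when Step 3 begins. All its iterates follow from the prefix products of $T_0+1$ matrices of dimension $m+n+1$. These take $O(\log T_0)$ rounds of matrix multiplication.

Each orthonormal query vector is obtained by inverting the Gram matrix of the preceding queried vectors and then normalizing. This is done for all queries in parallel. The quantities in (4) and the pilot averages need only sums, products and quotients.

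Square roots are computed by logarithmically many Newton steps. Exponential and trigonometric functions have polynomially bounded arguments here, and they are computed from their Taylor series. The function $\Pi_y$ and its derivatives are computed from their Fourier series. The $k$-th Fourier coefficient of $\Pi_y$ is at most $e^{-2\pi^2k^2\tau}$ in modulus, and $\tau\ge1/\mathrm{poly}$. Thus polynomially many terms give polynomially many correct bits.

Each epoch therefore has polynomial size and polylogarithmic depth, and so does the encoder. The circuit contains all $T_1$ epochs and selects the output of the first test that calls for stopping.

*Precision.* Until it stops, the exact decoder handles numbers of magnitude at most $2^{n^{O(1)}}$. Because of the Gaussian perturbations, each queried vector is w.h.p. at distance at least $2^{-2n}$ from the span of its predecessors. Hence all Gram determinants, and all other divisors and arguments of square roots, are at least $2^{-n^{O(1)}}$.

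Each operation is then $2^{n^{O(1)}}$-Lipschitz in a neighborhood of radius $2^{-n^{O(1)}}$ of its exact arguments. There are $n^{O(1)}$ operations. Keeping $n^{O(1)}$ bits of all constants and intermediate values thus keeps every error below $2^{-2n}$.

Finally, the phases $\theta_i$ and the stopping threshold are uniformly distributed. W.h.p., every argument of $q$ is at distance at least $2^{-n}$ from the endpoints of the arcs, and every tested estimate is at distance at least $2^{-n}$ from the threshold. Rounding therefore changes neither the transmitted letters nor the stopping time. ∎

## References

[1] E. Arıkan, "Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels," *IEEE Trans. Inf. Theory*, 2009.

[2] M. Mondelli, S. A. Hashemi, J. Cioffi, and A. Goldsmith, "Sublinear latency for simplified successive cancellation decoding of polar codes," arXiv:1909.04892.

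[3] A. Alamdar-Yazdi and F. R. Kschischang, "A simplified successive-cancellation decoder for polar codes," *IEEE Commun. Lett.*, 2011.

[4] S. A. Hashemi, M. Mondelli, A. Fazeli, A. Vardy, J. Cioffi, and A. Goldsmith, "Parallelism versus latency in simplified successive-cancellation decoding of polar codes," arXiv:2012.13378.

[5] S. H. Hassani, K. Alishahi, and R. Urbanke, "Finite-length scaling for polar codes," *IEEE Trans. Inf. Theory*, 2014.

[6] M. Mondelli, S. H. Hassani, and R. Urbanke, "Unified scaling of polar codes: Error exponent, scaling exponent, moderate deviations, and error floors," *IEEE Trans. Inf. Theory*, 2016.

[7] V. Guruswami, A. Riazanov, and M. Ye, "Arıkan meets Shannon: Polar codes with near-optimal convergence to channel capacity," arXiv:1911.03858.

[8] Y. Polyanskiy, H. V. Poor, and S. Verdú, "Channel coding rate in the finite blocklength regime," *IEEE Trans. Inf. Theory*, 2010.

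[9] A. Khandekar and R. J. McEliece, "On the complexity of reliable communication on the erasure channel," *Proc. IEEE ISIT*, 2001.

[10] I. Sason and G. Wiechman, "Bounds on the number of iterations for turbo-like ensembles over the binary erasure channel," arXiv:0711.1056.

[11] A. R. Barron and A. Joseph, "Toward fast reliable communication at rates near capacity with Gaussian noise," arXiv:1006.3870.

[12] C. Rush, A. Greig, and R. Venkataramanan, "Capacity-achieving sparse superposition codes via approximate message passing decoding," arXiv:1501.05892.

[13] J. Barbier, M. Dia, and N. Macris, "Universal sparse superposition codes with spatial coupling and GAMP decoding," arXiv:1707.04203.

[14] M. Luby, M. Mitzenmacher, M. A. Shokrollahi, and D. Spielman, "Efficient erasure correcting codes," *IEEE Trans. Inf. Theory*, 2001.

[15] S. Rangan, "Generalized approximate message passing for estimation with random linear mixing," *Proc. IEEE ISIT*, 2011.

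[16] E. Bolthausen, "An iterative construction of solutions of the TAP equations for the Sherrington–Kirkpatrick model," *Commun. Math. Phys.*, 2014.

[17] M. Bayati and A. Montanari, "The dynamics of message passing on dense graphs, with applications to compressed sensing," *IEEE Trans. Inf. Theory*, 2011.

[18] G. Li and Y. Wei, "A non-asymptotic framework for approximate message passing in spiked models," arXiv:2208.03313.

[19] F. Krzakala, C. Moore, E. Mossel, J. Neeman, A. Sly, L. Zdeborová, and P. Zhang, "Spectral redemption in clustering sparse networks," *Proc. Natl. Acad. Sci.*, 2013.

[20] M. Mondelli and R. Venkataramanan, "Approximate message passing with spectral initialization for generalized linear models," *Proc. AISTATS*, 2021.

[21] Y. H. Lim, Q. Zhu, J. Selfridge, and M. F. Kasim, "Parallelizing non-linear sequential models over the sequence length," *Proc. ICLR*, 2024.

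[22] D. Guo, Y. Wu, S. Shamai, and S. Verdú, "Estimation in Gaussian noise: Properties of the minimum mean-square error," *IEEE Trans. Inf. Theory*, 2011.

[23] A. Borodin, J. von zur Gathen, and J. Hopcroft, "Fast parallel matrix and GCD computations," *Inf. Control*, 1982.

[24] K. Mulmuley, "A fast parallel algorithm to compute the rank of a matrix over an arbitrary field," *Combinatorica*, 1987.

[25] P. Beame, S. Cook, and H. J. Hoover, "Log depth circuits for division and related problems," *SIAM J. Comput.*, 1986.

[26] S. J. Berkowitz, "On computing the determinant in small parallel time using a small number of processors," *Inf. Process. Lett.*, 1984.
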